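# Exact erasure thresholds for homological percolation on finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge percolation on finite graphs $\mathcal G_t$ that are covered by an infinite quasi-transitive graph $\mathcal H$ and converge weakly to it. Woolls and Pryadko showed that the cycle erasure threshold $p_E^0$ reaches the percolation threshold $p_{\rm c}(\mathcal H)$ when the injectivity radius is superlogarithmic in the graph size. We replace this hypothesis with a necessary and sufficient condition, and give an exact formula for $p_E^0$ when the condition fails. For every periodic hyperbolic tiling, we construct surface codes of positive rate and logarithmic distance whose $Z$- and $X$-erasure thresholds equal the percolation thresholds of the tiling and of its dual. We also settle the Woolls–Pryadko conjecture on erasure rate thresholds: one always has $p_H^0=p_{\rm c}$ and $p_H^1\le p_{\rm u}$, but the last inequality can be strict.

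## I. Introduction

A quantum code recovers from the loss of a known set of qubits exactly when that set supports no logical operator. In a surface code [2], or more generally a quantum cycle code, the qubits are the edges of a graph and the $Z$-logical operators are its homologically non-trivial cycles. Independent erasures thus define a percolation problem. For square toric codes the erasure threshold is the percolation threshold $1/2$ [3]; see Ref. [4] for higher-dimensional tori. The relation for hyperbolic surface codes, which have positive rate, was studied by Delfosse and Zémor [5].

Woolls and Pryadko [1] considered finite graphs $\mathcal G_t$ with $n_t$ edges and a common quasi-transitive cover $\mathcal H$. Their main theorem identifies the erasure threshold $p_E^0$ with $p_{\rm c}(\mathcal H)$ when the injectivity radius satisfies $r_t/\ln n_t\to\infty$. This hypothesis excludes every graph of exponential growth, and with it all hyperbolic codes. On the basis of simulations, they asked whether logarithmic distance forces $p_E^0<p_{\rm c}$. They also conjectured that the erasure rate starts to grow at $p_{\rm c}$ and saturates at the uniqueness threshold $p_{\rm u}$, and proved this for dual pairs of transitive planar graphs.

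With logarithmic distance, counting paths gives a positive lower bound on $p_E^0$ [1, 6]. The closest sharp results known to us concern regular trees, where Tillich and Zémor [7] and Alon and Bachmat [8] found optimal graph sequences. There, connection probabilities are powers of $p$, and it suffices to count cycles by length. This is no longer enough when $\mathcal H$ has cycles of its own.

This work has three results. First, we determine $\min(p_E^0,p_{\rm c})$ for every weakly convergent sequence (Theorem 3). It is the point where an explicit sum of connection probabilities on $\mathcal H$ stops tending to zero. The graphs $\mathcal G_t$ need no symmetry, and $r_t$ may diverge arbitrarily slowly.

Second, we answer the question about logarithmic distance in the negative for every periodic hyperbolic tiling (Theorem 7). One family of codes attains the percolation bound for both types of erasure. Our quotients are not required to be transitive, so this does not conflict with the simulations in Ref. [1].

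Third, we prove the first half of the erasure rate conjecture and one inequality of the second half (Theorem 6). We disprove the other inequality on Cayley graphs of a surface group (Theorem 8).

Section II fixes the notation. General results are in Sec. III, the hyperbolic constructions in Sec. IV, and open questions in Sec. V. The proofs are in the Appendix.

## II. Definitions

### A. Graphs, cycles, and cycle codes

Graphs are simple and connected. Throughout, $\mathcal H$ is infinite, locally finite and quasi-transitive, and $f:\mathcal H\to\mathcal G$ is a covering map onto a finite graph $\mathcal G=(\mathcal V,\mathcal E)$ with $n$ edges. The injectivity radius $r$ is the largest integer such that $f$ is one-to-one on every ball $\mathcal B(x,r)$. Smaller balls are mapped isomorphically onto balls of $\mathcal G$. A sequence of covering maps $f_t:\mathcal H\to\mathcal G_t$ is *weakly convergent* if $r_t\to\infty$.

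Finite edge sets are treated as binary vectors, and a walk is identified with the set of edges it traverses an odd number of times. A cycle is a finite edge set with all degrees even. Write $\mathcal C(\cdot)$ for the space of cycles. The *trivial* cycles of $\mathcal G$ and the homology group are
$$\mathcal C_0=f_*\mathcal C(\mathcal H),\qquad H_1(f)=\mathcal C(\mathcal G)/\mathcal C_0,$$
where $f_*$ is the linear map induced on edge sets. For a tiled surface covered by the plane, $\mathcal C_0$ is spanned by the faces. If $\mathcal G=\Lambda\backslash\mathcal H$ for a freely acting group $\Lambda$, then $H_1(f)\cong\Lambda^{\rm ab}\otimes\mathbb F_2$.

A *co-cycle* is an edge set orthogonal to $\mathcal C_0$. It is non-trivial if it is not a cut. The associated quantum code has length $n$ and encodes $k=\dim H_1(f)$ qubits. Its distances $d=d_Z$ and $d_X$ are the minimum sizes of a non-trivial cycle and co-cycle. A closed walk of length at most $2r$ has closed lifts, so $d>2r$.

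### B. Percolation transitions

Under $\mathbb P_p$, edges are open independently with probability $p$. Let $\omega$ be the set of open edges, $\mathcal K_x$ the cluster of $x$, and $|\mathcal K_x|$ its number of vertices. On $\mathcal H$, put $\tau_p(x,y)=\mathbb P_p(y\in\mathcal K_x)$. The thresholds $p_{\rm c}$ and $p_{\rm u}$ are the infima of those $p$ for which $\mathcal H$ almost surely has an infinite cluster, and exactly one infinite cluster, respectively.

For increasing events depending on finitely many edges, we use the Harris and BK inequalities, $\mathbb P_p(A\circ A')\le\mathbb P_p(A)\mathbb P_p(A')\le\mathbb P_p(A\cap A')$, where $\circ$ denotes disjoint occurrence. For such events we also have [9, Theorem 2.38]
$$\mathbb P_{p'}(A)\ge\mathbb P_p(A)^{\ln p'/\ln p},\qquad 0<p<p'<1.\tag{1}$$
By Antunović and Veselić [10], for each $b<p_{\rm c}$ there is $\kappa>0$ such that, at every vertex $x$ of $\mathcal H$,
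$$\mathbb P_p(|\mathcal K_x|>s)\le e^{-\kappa s},\qquad p\le b,\quad s=0,1,2,\ldots\tag{2}$$

On $\mathcal G$, let $\rho(\omega)$ be the dimension of the image of $\mathcal C(\omega)$ in $H_1(f)$. Following Ref. [1], define
$$\mathbf P_E(p)=\mathbb P_p(\rho>0),\qquad \mathbf P_A(p)=\mathbb P_p(\rho<k),\qquad \mathbf R_E(p)=\mathbb E_p\rho/n .$$
For a sequence of graphs we add the argument $t$. The erasure thresholds are
$$p_E^0=\sup\{p:\mathbf P_E(t,p)\to0\},\qquad p_E^1=\inf\{p:\mathbf P_A(t,p)\to0\}.$$
The $Z$- and $X$-erasure thresholds of the codes are $p_E^0$ and $1-p_E^1$. When $k_t/n_t\to R>0$, the erasure rate thresholds are
$$p_H^0=\sup\{p:\mathbf R_E(t,p)\to0\},\qquad p_H^1=\inf\{p:\mathbf R_E(t,p)\to R\}.$$
The definitions give $p_E^0\le p_H^0\le p_H^1\le p_E^1$.

## III. Homology-changing transitions

### A. Homology erasure thresholds

We start by comparing percolation on $\mathcal G$ and on its cover. Part (i) below is a form of McDiarmid's clutter inequality [11]. The comparison of cluster sizes goes back to Benjamini and Schramm [12].

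**Lemma 1.** *(i) Let $\mathcal F$ be a finite family of edge sets of $\mathcal H$, none of which contains two edges with the same image. Then*
$$\mathbb P_p(f(F)\text{ is open in }\mathcal G\text{ for some }F\in\mathcal F)\le\mathbb P_p(F\text{ is open in }\mathcal H\text{ for some }F\in\mathcal F).$$

*(ii) The bound (2) also holds on $\mathcal G$. There is $B_0=B_0(\kappa)\ge1$ such that, on either graph, for $p\le b$ and any event $A$ of probability $\alpha>0$,*
$$\mathbb E_p(|\mathcal K_v|;A)\le B_0\,\alpha\ln(e/\alpha),\qquad \mathbb E_p(|\mathcal K_v|^{-1};A)\ge\frac{\alpha}{B_0\ln(e/\alpha)}.\tag{3}$$

For each $v\in\mathcal V$, choose any lift $v'$. Let $Y_v$ be the set of vertices $y\in f^{-1}(v)$ such that a walk from $v'$ to $y$ projects to a non-trivial cycle. This property does not depend on the walk. Define
$$S(p)=\sum_{v\in\mathcal V}\ \sum_{y\in Y_v}\tau_p(v',y).\tag{4}$$
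This sum involves percolation on $\mathcal H$ only, and it controls the erasure probability from both sides.

**Theorem 2.** *(i) For every $p$, $\mathbf P_E(p)\le S(p)$.*

*(ii) Given $0<a<b<p_{\rm c}$, there are constants $c,C>0$, depending only on $\mathcal H,a,b$, with the following property. If $k\ge1$, $r\ge2$, $a\le p<p'\le b$, and $p'-p\ge C(\ln r)/r$, then*
$$S(p)\le e^{-c(p'-p)d}\,\frac{\mathbf P_E(p')}{1-\mathbf P_E(p')}.\tag{5}$$

The difficulty in (ii) is that a long open path in $\mathcal H$ may use several independent lifts of one edge of $\mathcal G$. We show by induction on its length $L$ that this gains a factor of at most $\exp[O(L\ln r/r)]$, which a small increase of $p$ absorbs.

Our main result follows.

**Theorem 3.** *For every weakly convergent sequence of finite graphs covered by $\mathcal H$,*
$$\min(p_E^0,p_{\rm c})=p_S,\qquad p_S\equiv\sup\{p\in[0,p_{\rm c}):\ S_t(p)\to0\}.\tag{6}$$
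*Thus $p_E^0\ge p_{\rm c}$ if and only if $S_t(p)\to0$ for all $p<p_{\rm c}$, and otherwise $p_E^0=p_S$.*

*Moreover, if $p<p_{\rm c}$ and $S_t(p)$ stays bounded away from zero along a subsequence, then $\mathbf P_E(t,p')\to1$ along that subsequence for every $p'>p$.*

The last assertion and Theorem 2(i) show that the transition is sharp below $p_{\rm c}$, with no symmetry assumption on $\mathcal G_t$.

Every vertex of $Y_v$ is at distance at least $d$ from $v'$. Hence (2) gives
$$S_t(p)\le\sum_v\mathbb E_p(|\mathcal K_{v'}|;\,|\mathcal K_{v'}|>d_t)=O(n_te^{-\kappa d_t/2}),$$
and the superlogarithmic case of Ref. [1] satisfies the criterion.

Reference [1] also states that $p_E^0\le p_{\rm c}$ for all sequences, which would remove the minimum in (6). We do not use that statement. Its proof finds an open cycle whose lift is not closed, and such a cycle can still be trivial in $H_1(f)$. We prove $p_E^0\le p_{\rm c}$ for positive rate in Theorem 6. For cycles with non-closed lifts, the formula holds without the minimum:

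**Statement 4.** *Let $\mathcal G_t=\Lambda_t\backslash\mathcal H$ be weakly convergent, with $\Lambda_t$ acting freely. Call a closed walk non-contractible if its lifts are not closed. Let $\mathbf P^\circ(t,p)$ be the probability that such a walk is open, and define $S_t^\circ$ by (4) with $Y_v$ replaced by $f_t^{-1}(v)\setminus\{v'\}$. Then*
$$\sup\{p:\mathbf P^\circ(t,p)\to0\}=\sup\{p<p_{\rm c}:S_t^\circ(p)\to0\}.$$

**Example 5 (Tori).** Let $\mathcal G_t=\mathbb Z^D/\Lambda_t$, with $D\ge2$ and $d_t\to\infty$. Then
$$S_t(p)=|\mathcal V_t|\sum_{x\in\Lambda_t\setminus2\Lambda_t}\tau_p(0,x).$$
The axial correlation length $\xi(p)$ increases continuously and strictly from $0$ to $\infty$ on $(0,p_{\rm c})$, and [9, Sec. 6.2]
$$e^{-(1+o(1))\|x\|_1/\xi(p)}\le\tau_p(0,x)\le e^{-\|x\|_\infty/\xi(p)}.$$
A shortest non-zero vector of $\Lambda_t$ gives $S_t(p)\ge|\mathcal V_t|e^{-(1+o(1))d_t/\xi(p)}$. On tori, therefore, the condition $d_t/\ln n_t\to\infty$ is also *necessary* for $p_E^0\ge p_{\rm c}$.

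For rectangular tori with shortest side $d_t\sim A\ln n_t$, the two bounds give $S_t(p)=n_t^{1-A/\xi(p)+o(1)}$. The threshold is the unique solution of
$$\xi(p_E^0)=A.$$
For $D=2$ this sharpens the estimate $e^{-1/A}/3<p_E^0\le e^{-1/A}$ of Ref. [1]. It is the periodic analogue of Grimmett's result on crossings of long rectangles [13].

### B. Erasure rate thresholds

The next theorem needs no planarity. The inequality $p_H^0\ge p_{\rm c}$ is from Ref. [1].

**Theorem 6.** *For every weakly convergent sequence covered by $\mathcal H$ with $k_t/n_t\to R>0$,*
$$p_H^0=p_{\rm c}(\mathcal H),\qquad p_H^1\le p_{\rm u}(\mathcal H).$$
*In particular, $p_E^0=p_S\le p_{\rm c}$.*

The proof reroutes cycles through large clusters. It uses the principle of Aizenman, Kesten, and Newman [14] that few edges join distinct large clusters. The bound on $p_H^1$ is close in spirit to Gaboriau's bound on the first $\ell^2$-Betti number in terms of $p_{\rm u}-p_{\rm c}$ [15].

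## IV. Hyperbolic codes

### A. Locally planar codes with optimal thresholds

**Theorem 7.** *Let $\mathcal H$ and $\widetilde{\mathcal H}$ be the graph and the dual graph of a tiling of the hyperbolic plane by compact polygons, invariant under a discrete cocompact group of isometries. This group has finite-index subgroups whose quotients $\mathcal G_t$ tile closed surfaces, have rate $R>0$ and $r_t,d_{Zt},d_{Xt}=\Theta(\ln n_t)$, and satisfy*
$$p_E^0=p_{\rm c}(\mathcal H),\qquad 1-p_E^1=p_{\rm c}(\widetilde{\mathcal H}).$$
*For each $p<p_{\rm c}(\mathcal H)$ there is $\delta>0$ with $\mathbf P_E(t,p)=O(n_t^{-\delta})$. The same holds for $\mathbf P_A(t,1-p)$ when $p<p_{\rm c}(\widetilde{\mathcal H})$.*

This covers all regular hyperbolic tilings. By Theorem 6, neither threshold can be exceeded by a weakly convergent sequence of surface codes on the same tiling. Polynomial decay is also the best possible form, since $\mathbf P_E(p)\ge p^{d}$.

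Surfaces with logarithmic systole are well known [16, 17], and our trace estimate is of the kind used by Buser and Sarnak [16]. We need a further property: on average over the construction, a closed geodesic of length $\ell$ has only $O(\ell^2)$ closed lifts. The sum (4) can then be bounded using nothing about $\tau_p$ beyond (2). We obtain both properties from a non-normal congruence cover, followed by a cyclic cover of logarithmic degree that unwinds its short geodesics.

### B. Saturation below the uniqueness threshold

Adding longer edges to these surfaces disproves the conjectured equality $p_H^1=p_{\rm u}$. Let $\mathcal H^{(1)}$ be the standard Cayley graph of the genus-two surface group, which is the graph of the $\{8,8\}$ tiling. Form $\mathcal H^{(m)}$ by joining all pairs of distinct vertices at distance at most $m$. This is a one-ended, non-amenable Cayley graph. Denote its degree by $\Delta$.

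**Theorem 8.** *For every sufficiently large $m$, the graph $\mathcal H^{(m)}$ has a weakly convergent sequence of finite quotients with rate $R=4/\Delta$ and*
$$p_H^1\le p_E^1\le\frac{400\ln\Delta}{\Delta}<\Delta^{-2/3}\le p_{\rm u}(\mathcal H^{(m)}).$$

The ratio $p_{\rm u}/p_H^1$ can therefore be arbitrarily large. The lower bound on $p_{\rm u}$ follows the spectral approach of Refs. [12, 18].

## V. Conclusions

Below $p_{\rm c}$, the homological erasure transition is sharp and is located exactly by the sum (4). Superlogarithmic distance is necessary for reaching $p_{\rm c}$ on tori, but on no periodic hyperbolic tiling. At positive rate, the erasure rate always starts to grow at $p_{\rm c}$, and it saturates at or below $p_{\rm u}$.

Two questions remain open. We do not know whether the quotients in Theorem 7 can be made vertex-transitive for a regular tiling. By Theorem 3, this amounts to finding transitive quotients with $\sum_{y\in Y_v}\tau_p(v',y)=o(1/n_t)$ for all $p<p_{\rm c}$, and likewise for the dual. We also do not know whether $p_H^1$ is determined by $\mathcal H$ alone.

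## Appendix: The proofs

### 1. Proof of Lemma 1

(i) Start with all lifts of each edge of $\mathcal G$ sharing one state. Make their states independent, one fiber at a time. At a given step, condition on the states outside that fiber. Each $F$ contains at most one edge of the fiber. So either the event is already decided, or it occurs exactly when at least one edge in a certain non-empty subset of the fiber is open. In the second case its conditional probability is $p$ before the step and at least $p$ after it.

(ii) Apply (i) to the lifts from $v'$ of all trees in $\mathcal G$ that contain $v$ and have $s+1$ vertices. This gives (2) on $\mathcal G$. On either graph,
$$\mathbb E_p(|\mathcal K_v|;A)\le\sum_{s\ge0}\min(\alpha,e^{-\kappa s})\le\alpha\Big[\frac{\ln(1/\alpha)}{\kappa}+1+\frac1{1-e^{-\kappa}}\Big].$$
This is the first bound in (3). The second follows from the Cauchy–Schwarz inequality, $\alpha^2\le\mathbb E_p(|\mathcal K_v|;A)\,\mathbb E_p(|\mathcal K_v|^{-1};A)$. ∎

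### 2. Proof of Theorem 2

(i) A non-trivial cycle contains a non-trivial simple cycle. Lifting the latter from $v'$, for one of its vertices $v$, gives a path to some $y\in Y_v$ whose edges have distinct images. For each pair $(v,y)$, apply Lemma 1(i) to the family of all such paths. The right side is at most $\tau_p(v',y)$. Now sum over the pairs.

(ii) In Steps 1 and 2, all probabilities are taken at $p'$. Put $B=B_0\ln(e/a)$. By (3), if $L\ge1$ and an event $A$ is empty or has probability at least $a^L$, then
$$\mathbb E(|\mathcal K_v|;A)\le BL\,\mathbb P(A),\qquad \mathbb P(A)\le BL\,\mathbb E(|\mathcal K_v|^{-1};A).\tag{7}$$

*Step 1: comparison at length $L$.* Fix a linear functional $\phi:H_1(f)\to\mathbb F_2$. View it as a functional on $\mathcal C(\mathcal G)$, and extend it linearly to all edge sets. For vertices $x,y$ of $\mathcal H$, let $\phi(x,y)$ be its value on the projection of a walk from $x$ to $y$. This does not depend on the walk, and $\phi(x,y)=\phi(x,z)+\phi(z,y)$.

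Let $A_L(u,v,i)$ be the event that $\mathcal G$ has an open walk from $u$ to $v$ of length at most $L$ on which $\phi=i$. Inequalities (7) apply to it. Writing $\operatorname{dist}_\omega$ for the distance along open edges of $\mathcal H$, put
$$T_L(x,v,i)=\sum_{y\in f^{-1}(v):\ \phi(x,y)=i}\mathbb P\big(\operatorname{dist}_\omega(x,y)\le L\big).$$
Let $M_L$ be the least constant such that $T_L(x,v,i)\le M_L\,\mathbb P(A_L(f(x),v,i))$ for all $x,v,i$.

For $L\le r$, at most one term of $T_L$ is non-zero, and its event is determined in a ball on which $f$ is one-to-one. Hence $M_L\le1$.

Now let $L=L_1+L_2$ and $u=f(x)$. Splitting a shortest open path in two and using the BK inequality gives
$$\begin{aligned}
T_L(x,v,i)&\le\sum_z\mathbb P\big(\operatorname{dist}_\omega(x,z)\le L_1\big)\,T_{L_2}\big(z,v,i+\phi(x,z)\big)\\
&\le M_{L_1}M_{L_2}\sum_{w\in\mathcal V}\sum_{j\in\mathbb F_2}\mathbb P(A_{L_1}(u,w,j))\,\mathbb P(A_{L_2}(w,v,i+j)).
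\end{aligned}$$
By the Harris inequality, each product is at most the probability that $w\in\mathcal K_u$ and $A_L(u,v,i)$ occurs. The double sum is thus at most $2\,\mathbb E(|\mathcal K_u|;A_L(u,v,i))$. By (7),
$$M_L\le2BL\,M_{L_1}M_{L_2}.$$

Take $L_1=\lfloor L/2\rfloor$ and $L_2=\lceil L/2\rceil$. For $L\ge2$ we have $L_1L_2\ge2L^2/9$, so $g_L=9BLM_L$ satisfies $g_L\le g_{L_1}g_{L_2}$. For $r/2\le L\le r$ we have $g_L\le9Br$. For $L>r$, both halves are at least $r/2$. Induction gives
$$9BL\,M_L\le(9Br)^{2L/r},\qquad L\ge r/2.\tag{8}$$

*Step 2: from walks to clusters.* Let $N$ count the clusters of $\mathcal G$ that contain a non-trivial cycle. Different clusters are edge-disjoint, so BK gives $\mathbb P(N\ge j)\le\mathbf P_E(p')^j$. Therefore
$$\mathbb EN\le W\equiv\frac{\mathbf P_E(p')}{1-\mathbf P_E(p')}.\tag{9}$$
On $A_L(v,v,1)$, the cluster $\mathcal K_v$ is counted by $N$. By (7),
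$$\sum_vT_L(v',v,1)\le BL\,M_L\sum_v\mathbb E\big(|\mathcal K_v|^{-1};A_L(v,v,1)\big)\le BL\,M_LW.$$
Apply (8), and average over all functionals $\phi$ on $H_1(f)$. A non-zero class has $\phi=1$ for half of them. Thus, for $L\ge r/2$,
$$\sum_v\sum_{y\in Y_v}\mathbb P_{p'}\big(\operatorname{dist}_\omega(v',y)\le L\big)\le(9Br)^{2L/r}\,W.\tag{10}$$

*Step 3: lowering the parameter.* Put $\epsilon=p'-p$, $\vartheta=\ln p'/\ln p$, and $c=\kappa/(2|\ln a|)$. Then $1-\vartheta\ge\epsilon/|\ln a|$.

Let $\alpha=\mathbb P_p(\operatorname{dist}_\omega(v',y)=L)$. By (2), $\alpha\le e^{-\kappa L}$. By (1), $\alpha^\vartheta\le\mathbb P_{p'}(\operatorname{dist}_\omega(v',y)\le L)$. Writing $\alpha=\alpha^{1-\vartheta}\alpha^\vartheta$, we get
$$\alpha\le e^{-2c\epsilon L}\,\mathbb P_{p'}\big(\operatorname{dist}_\omega(v',y)\le L\big).$$
Only lengths $L\ge d>2r$ occur for $y\in Y_v$. So (10) yields
$$S(p)\le W\sum_{L\ge d}e^{-2c\epsilon L}(9Br)^{2L/r}.$$
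Choose $C$ so that $\epsilon\ge C(\ln r)/r$ implies $c\epsilon\ge4\ln(9Br)/r$ for all $r\ge2$. The last sum is then at most
$$e^{-c\epsilon d}\sum_{L>2r}(9Br)^{-2L/r}\le e^{-c\epsilon d}\,r\sum_{j\ge2}(9Br)^{-2j}\le e^{-c\epsilon d}.$$
This proves (5). ∎

### 3. Proof of Theorem 3

If $k_t=0$, both $S_t$ and $\mathbf P_E(t,\cdot)$ vanish, so these indices cause no difficulty.

Theorem 2(i) gives $p_S\le p_E^0$, and $p_S\le p_{\rm c}$ by definition. Conversely, fix $0<p<p'<\min(p_E^0,p_{\rm c})$. Since $r_t\to\infty$, inequality (5) applies for large $t$. As $\mathbf P_E(t,p')\to0$, we get $S_t(p)\to0$. This proves (6).

For the last assertion, monotonicity lets us assume $p'<p_{\rm c}$. Since $d_t\to\infty$, inequality (5) forces $\mathbf P_E(t,p')/[1-\mathbf P_E(t,p')]\to\infty$ along the subsequence. ∎

### 4. Proof of Statement 4

A shortest open non-contractible closed walk is simple. The proof of Theorem 2(i) therefore gives $\mathbf P^\circ\le S^\circ$.

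Let $A_v$ be the event that $\mathcal K_v$ contains a non-contractible closed walk. Let $\beta_v$ be the $\mathbb P_p$-probability that $f$ is not one-to-one on $\mathcal K_{v'}$. We refine the exploration of Ref. [1] to show that
$$\mathbb P_{p'}(A_v)\ge(p'-p)\beta_v,\qquad p'>p.\tag{11}$$

At parameter $p$, grow a spanning tree $T$ of $\mathcal K_v$ by testing, one at a time, untested edges from the current tree to outside vertices. Lift the growing tree from $v'$ to a tree $T'$. Copy the state of each tested edge to its lift at the current $T'$. Fill in the rest of $\mathcal H$ independently. No edge is copied twice, so this is percolation on $\mathcal H$.

The map $f$ is one-to-one on $T'$. If it is not one-to-one on $\mathcal K_{v'}$, some open edge $xy$ has $x\in T'$ and $y\notin T'$. We must have $f(y)\in T$, since otherwise $xy$ would have been copied as closed. The image of $xy$ and a path in $T$ then form a non-contractible closed walk. Raising $p$ to $p'$ by independent sprinkling makes this image edge open with probability at least $p'-p$. This proves (11).

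For $p>p_{\rm c}$, we have $\beta_v\ge\min_x\mathbb P_p(|\mathcal K_x|=\infty)>0$. So the threshold for $\mathbf P^\circ$ is at most $p_{\rm c}$.

Now fix $0<p<p'<p''<p_{\rm c}$. By (2), $\beta_v\le e^{-\kappa r}$. By (1) and (11),
$$\alpha_v\equiv\mathbb P_{p''}(A_v)\ge[(p'-p)\beta_v]^{\ln p''/\ln p'},$$
where the exponent is less than one. For large $r$, uniformly in $v$, Eq. (3) then gives
$$\sum_{y\in f^{-1}(v)\setminus\{v'\}}\tau_p(v',y)\le B_0\beta_v\ln\frac e{\beta_v}\le\frac{\alpha_v}{B_0\ln(e/\alpha_v)}\le\mathbb E_{p''}(|\mathcal K_v|^{-1};A_v).$$
Sum over $v$ and use BK as in (9). The result is $S_t^\circ(p)\le\mathbf P^\circ(t,p'')/[1-\mathbf P^\circ(t,p'')]$, which gives the remaining inequality. ∎

### 5. Proof of Theorem 6

A cluster with at most $r$ vertices contains only trivial cycles. Thus $\rho$ is at most the number of open edges in larger clusters. For $p<p_{\rm c}$, Lemma 1 gives $\mathbf R_E(p)\le e^{-\kappa r}$, so $p_H^0\ge p_{\rm c}$.

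*Step 1: rerouting cycles.* Fix integers $L\ge1$ and $M\ge2$. Call a cluster of $\mathcal G$ *large* if it has at least $M$ vertices, and let $U$ be the set of vertices in large clusters. For each vertex $v$ within distance $L$ of $U$, choose a shortest path $a_v$ from $v$ to $U$ by a fixed rule.

Call an edge $e=uv$ *far* if one of its endpoints is at distance more than $L$ from $U$. Otherwise $w_e=a_u+e+a_v$ is a walk with both ends in $U$. Call such an edge *bad* if $w_e\notin\mathbb F_2^{\omega}+\mathcal C_0$, where $\mathbb F_2^\omega$ is the space of subsets of $\omega$.

If a cycle $z$ has no far or bad edges, then
$$z=\sum_{e\in z}w_e\in\mathbb F_2^\omega+\mathcal C_0,$$
because each $a_v$ occurs an even number of times. So $z$ is homologous to an open cycle. Avoiding one edge is one linear condition, and hence
$$k-\rho(\omega)\le\#\{\text{far edges}\}+\#\{\text{bad edges}\}.\tag{12}$$

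Let $\eta_L(p)$ be the maximum, over vertices $x$ of $\mathcal H$, of the probability that no infinite cluster meets $\mathcal B(x,L)$. If an infinite cluster exists almost surely, quasi-transitivity gives $\eta_L(p)\to0$ as $L\to\infty$. For $r>L+M$, comparison of balls gives
$$\mathbb E_p\#\{\text{far edges}\}\le2n\,\eta_L(p).\tag{13}$$

*Step 2: $p_H^0\le p_{\rm c}$.* Suppose $p_{\rm c}<p_0<p_1\le1$. Call an edge $e$ *active* for $\omega$ if adding it to $\omega\setminus\{e\}$ either increases $\rho$ or merges two large clusters. Let $I(p)$ be the expected number of active edges.

Open the edges at independent uniform times in $[0,1]$. Then $\int_0^{p_1}I(p)\,dp$ is the expected number of edges that open before $p_1$ and are active at that moment. A large cluster is formed from two small ones at most $|\mathcal V|/M$ times, since each such event uses at least $M$ new vertices. So there are at most $|\mathcal V|/M\le2n/M$ mergers of large clusters. Consequently, some $p\in[p_0,p_1]$ satisfies
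$$I(p)\le n\,\frac{\mathbf R_E(p_1)+2/M}{p_1-p_0}.\tag{14}$$

Suppose $e$ is bad, and open the edges of the walk $w_e$ one at a time. If its ends lie in different clusters, some step merges two large clusters. If they are joined by an open path $\pi$, the class of the cycle $w_e+\pi$ is not represented in $\omega$, so some step increases $\rho$. In both cases some edge is active when it is added.

Let $N_e$ be the set of edges having an endpoint within distance $L$ of an endpoint of $e$. This relation between edges is symmetric, and $|N_e|\le\nu$ for a constant $\nu=\nu(\mathcal H,L)$. We have shown that if $e$ is bad, then some $e'\in N_e$ is active for $\omega\cup F$, for some $F\subseteq N_e$. For any event $A$, we have $\mathbb P_p(\omega\cup F\in A)\le p^{-|F|}\mathbb P_p(A)$. Summing over $F$, $e'$ and $e$,
$$\mathbb E_p\#\{\text{bad edges}\}\le\nu(1+1/p_0)^\nu I(p).$$

Combine this with (12)–(14) and monotonicity in $p$. For a constant $K$ independent of $M$ and $t$, and all large $t$,
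$$\frac{k_t}{n_t}-\mathbf R_E(t,p_1)\le2\eta_L(p_0)+K\Big[\mathbf R_E(t,p_1)+\frac2M\Big].$$
Choose $L$ with $2\eta_L(p_0)\le R/2$. Let $t\to\infty$ and then $M\to\infty$. We obtain $\liminf_t\mathbf R_E(t,p_1)\ge R/(2+2K)>0$. Since $p_1>p_{\rm c}$ was arbitrary, $p_H^0\le p_{\rm c}$.

*Step 3: $p_H^1\le p_{\rm u}$.* Take $p$ for which the infinite cluster is almost surely unique, and fix $L$. Let $J_x(M,M')$ be the event that some two vertices of $\mathcal B(x,L+1)$ lie in clusters of size at least $M$ but are not joined by an open path in $\mathcal B(x,M')$. As $M'\to\infty$ and then $M\to\infty$, this event decreases to the event that two infinite clusters meet $\mathcal B(x,L+1)$. Given $\epsilon>0$, we can therefore choose $M,M'$ so that $\mathbb P_p(J_x(M,M'))<\epsilon$ for all $x$.

For large $t$, the ball that determines this event is mapped isomorphically to $\mathcal G_t$. Suppose $e=uv$ is not far and the corresponding event at $u$ fails. Then an open path closes $w_e$ inside that ball. The resulting cycle lifts to a cycle of $\mathcal H$, so $e$ is not bad. By (12) and (13),
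$$\limsup_t\,[k_t/n_t-\mathbf R_E(t,p)]\le2\eta_L(p)+\epsilon.$$
Let $\epsilon\to0$ and $L\to\infty$ to get $\mathbf R_E(t,p)\to R$.

Finally, $p_E^0\le p_H^0=p_{\rm c}$, so Theorem 3 gives $p_E^0=p_S$. ∎

### 6. Proof of Theorem 7

In this proof, $c$ and $C$ are positive constants that may change from line to line.

*Step 1: an arithmetic model of the group.* The matrices
$$\begin{pmatrix}\alpha&5\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad\alpha,\beta\in\mathbb Z[\sqrt2],\quad\alpha\bar\alpha-5\beta\bar\beta=1,\tag{15}$$
where the bar sends $\sqrt2$ to $-\sqrt2$, form a discrete cocompact subgroup of $SL_2(\mathbb R)$. Indeed, they are the norm-one elements of an order in the quaternion algebra $(2,5)_{\mathbb Q}$, which is a division algebra because $2$ is not a square modulo $5$ [19, Ch. 5]. Their traces are integers.

By Selberg's lemma, this group and the given symmetry group of the tiling each contain a closed orientable surface group of finite index. Surface groups of genera $g,g'\ge2$ both have finite-index subgroups of genus $1+(g-1)(g'-1)$. We may therefore fix a surface group $\Gamma$ of finite index in the symmetry group, and identify it abstractly with a torsion-free cocompact group of matrices (15). It acts freely, with finitely many orbits, on $\mathcal H$ and on $\widetilde{\mathcal H}$.

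Hyperbolic lengths below refer to the matrix action, which need not preserve the tiling. Every $\gamma\ne1$ in $\Gamma$ is hyperbolic. Its translation length satisfies $2\cosh(\ell(\gamma)/2)=|\operatorname{tr}\gamma|\ge3$, so $\ell(\gamma)\ge1$. The Švarc–Milnor lemma and conjugation invariance of $\ell$ give
$$\ell(\gamma)\le C\operatorname{dist}(x,\gamma x)\tag{16}$$
for every vertex $x$ of either graph.

*Step 2: a congruence cover.* Let $q\equiv1\pmod 8$ be prime. Choosing a square root of $2$ in $\mathbb F_q$ defines a homomorphism $\Gamma\to SL_2(\mathbb F_q)$. Let $\Gamma_q$ consist of the elements with upper triangular image. It is the stabilizer of the point $\infty$ of the projective line over $\mathbb F_q$, so its index is at most $q+1$.

An element $\gamma\neq1$ of the commutator subgroup $[\Gamma_q,\Gamma_q]$ has trace congruent to $2$ modulo $q$, but not equal to $2$. Thus $e^{\ell(\gamma)/2}\ge(q-2)/2\ge\sqrt q$, that is,
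$$\ell(\gamma)\ge\ln q,\qquad\gamma\in[\Gamma_q,\Gamma_q]\setminus\{1\}.\tag{17}$$

Call a primitive closed geodesic on $\Sigma_q=\Gamma_q\backslash\mathbb H^2$ *short* if its length is less than $\frac14\ln q$. We claim that the short geodesics, taken without orientation, are simple and pairwise disjoint. A crossing would give two elements of $\Gamma_q$ with distinct axes through one point, each moving that point by less than $\frac14\ln q$. They do not commute, and their commutator moves the point by less than $\ln q$. This contradicts (17).

Moreover, no short geodesic separates $\Sigma_q$. A separating curve represents an element of the commutator subgroup, which (17) again excludes.

*Step 3: unwinding the short geodesics.* Cut $\Sigma_q$ along its finitely many short geodesics. Form the multigraph with a vertex for each piece and an edge for each geodesic. It has no bridge, since no single geodesic separates. Seymour's theorem [20] states that every bridgeless multigraph has an integer flow with absolute values between $1$ and $5$ on all edges.

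Draw the multigraph on $\Sigma_q$ so that each edge crosses its own geodesic once and meets no other short geodesic. The flow becomes an integer $1$-cycle. Intersection number with it is a homomorphism $\chi:\Gamma_q\to\mathbb Z$ with $1\le|\chi|\le5$ on every short geodesic. Define
$$h=\lceil\ln q\rceil,\qquad\Lambda_q=\{\gamma\in\Gamma_q:\ \chi(\gamma)\equiv0\bmod h\}.$$
Its index in $\Gamma$ is at most $h(q+1)$.

Write $\lambda\in\Lambda_q\setminus\{1\}$ as $\gamma^j$, with $j\ge1$ and $\gamma$ primitive in $\Gamma_q$. If $\gamma$ is short, then $j\chi(\gamma)$ is a non-zero multiple of $h$, so $\ell(\lambda)\ge j\ge h/5$. Otherwise $\ell(\lambda)\ge\frac14\ln q$. In either case,
$$\ell(\lambda)\ge\tfrac15\ln q.\tag{18}$$
By (16), the graph $\Lambda_q\backslash\mathcal H$ and its dual have injectivity radius at least $c\ln q$ for large $q$. They have $O(q\ln q)$ edges.

*Step 4: averaging over primes.* For large $Q$, let $\langle\cdot\rangle$ denote the average over primes $q\equiv1\pmod8$ in $[Q,2Q]$. There are at least $cQ/\ln Q$ of them, by the prime number theorem for arithmetic progressions.

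For $\gamma\ne1$, let $N_q(\gamma)$ count the cosets $\Lambda_qg$ with $g\gamma g^{-1}\in\Lambda_q$. Each such coset gives a point $g^{-1}\infty$ of the projective line fixed by $\gamma$. Each point comes from at most $h$ cosets.

There are at most two fixed points unless $\gamma\equiv\pm1\pmod q$. In that case there are $q+1$, and $q$ divides the integer $(\operatorname{tr}\gamma)^2-4$, which lies strictly between $0$ and $e^{\ell(\gamma)}$. This happens for at most $\ell(\gamma)/\ln Q$ of our primes. Therefore $\langle N_q(\gamma)\rangle\le C\ell(\gamma)\ln Q$. By (18), $N_q(\gamma)=0$ unless $\ell(\gamma)\ge\frac15\ln Q$. Hence
$$\langle N_q(\gamma)\rangle\le C\,\ell(\gamma)^2\,\mathbf 1\{\ell(\gamma)\ge\tfrac15\ln Q\}.\tag{19}$$

Let $o_i$ represent the finitely many $\Gamma$-orbits of vertices of $\mathcal H$. The vertices of $\Lambda_q\backslash\mathcal H$ are represented by $go_i$, one for each $i$ and each coset $\Lambda_qg$. Dropping the homological restriction in (4) gives
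$$S_q(p)\le\sum_i\sum_{\gamma\ne1}N_q(\gamma)\,\tau_p(o_i,\gamma o_i).$$
If $\gamma o_i\in\mathcal K_{o_i}$, then $\ell(\gamma)\le C|\mathcal K_{o_i}|$ by (16), and there are at most $|\mathcal K_{o_i}|$ such elements $\gamma$. For $p<p_{\rm c}(\mathcal H)$, Eqs. (19) and (2) now give
$$\langle S_q(p)\rangle\le C\sum_i\mathbb E_p\big(|\mathcal K_{o_i}|^3;\ |\mathcal K_{o_i}|\ge c\ln Q\big)\le C_pQ^{-\delta_p},\tag{20}$$
with $\delta_p>0$. The same holds for $\widetilde{\mathcal H}$.

*Step 5: choosing the sequence.* Enumerate by $j\ge1$ the pairs consisting of one of the two graphs and a positive rational $p$ below its percolation threshold. Write (20) as $\langle S_q^{(j)}\rangle\le C_jQ^{-\delta_j}$. Then
$$\Big\langle\sum_j2^{-j}C_j^{-1}Q^{\delta_j}S_q^{(j)}\Big\rangle\le1.$$
So one of the primes satisfies $S_q^{(j)}\le2^jC_jQ^{-\delta_j}$ for all $j$ at once. Choose such a prime for each large $Q=2^t$, and let $\mathcal G_t=\Lambda_q\backslash\mathcal H$.

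Since $n_t=O(Q\ln Q)$, Theorem 2(i) and monotonicity give polynomial decay of $\mathbf P_E$ below the percolation threshold, on both $\mathcal G_t$ and its dual. If $\Gamma$ has genus $g$ and $n_0$ orbits of edges, Euler's formula gives $k_t=2+(2g-2)n_t/n_0$, so $R>0$. Theorem 6 supplies the matching upper bounds on the two erasure thresholds.

The event $\rho<k$ means that some linear functional vanishes on $\mathbb F_2^\omega+\mathcal C_0$ but not on $\mathcal C(\mathcal G)$. Equivalently, the closed edges contain a non-trivial co-cycle. On a surface these are the non-trivial cycles of the dual graph. Thus $\mathbf P_A(t,1-p)$ equals $\mathbf P_E(t,p)$ for the dual, and $1-p_E^1=p_{\rm c}(\widetilde{\mathcal H})$.

It remains to bound the distances from above. Take a spanning tree of $\mathcal G_t$ together with $k_t$ edges whose fundamental cycles give a homology basis. Every non-empty cycle in this subgraph is non-trivial. Its average degree is at least $2+R$ for large $t$, so the Moore bound for irregular graphs [21] gives a cycle of length $O(\ln n_t)$. The same argument applies to the dual. Together with $d>2r$ and Step 3, this shows that $r_t,d_{Zt},d_{Xt}=\Theta(\ln n_t)$. ∎

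### 7. Proof of Theorem 8

Apply Theorem 7 to $\mathcal H^{(1)}$ and the genus-two surface group. This gives subgroups $\Lambda_t$, of index $N_t$, such that every non-trivial co-cycle of $\mathcal G_t^{(1)}=\Lambda_t\backslash\mathcal H^{(1)}$ has at least $c\ln N_t$ edges. Here $c>0$ does not depend on $m$.

For fixed $m\ge4$, the graphs $\mathcal G_t^{(m)}=\Lambda_t\backslash\mathcal H^{(m)}$, with $t$ large, converge weakly to $\mathcal H^{(m)}$. They have $n_t=\Delta N_t/2$ and $k_t=2N_t+2$, so $R=4/\Delta$. Below, distances are measured in $\mathcal G_t^{(1)}$, whose edges we call *basic*.

*Step 1: reduction to connected co-cycles.* For each edge $e$ of $\mathcal G_t^{(m)}$, join the ends of a lift by a shortest path in $\mathcal H^{(1)}$, and let $\pi_e$ be its projection. A co-cycle $\psi_1$ of $\mathcal G_t^{(1)}$ extends to a co-cycle $\psi$ of $\mathcal G_t^{(m)}$ by the rule
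$$e\in\psi\iff|\pi_e\cap\psi_1|\text{ is odd}.$$
Every co-cycle arises in this way from its basic edges, since $e+\pi_e$ is trivial. Cuts correspond to cuts.

Call two basic edges *linked* if they have endpoints within distance $m$. An octagonal face meets at most one linked component of $\psi_1$, and so does each path $\pi_e$. Hence the components are themselves co-cycles, and their extensions partition $\psi$. If $\psi$ is non-trivial, so is one of these extensions.

Thus, when $\rho<k$, the closed edges contain a co-cycle $\psi$ whose basic part $\psi_1$ is connected under linking and has size $w\ge c\ln N_t$.

*Step 2: counting.* There are $4N_t$ basic edges, each linked to at most $16(\Delta+1)$ others. The standard bound on connected sets shows that there are at most $4N_t[16e(\Delta+1)]^w$ choices of $\psi_1$ of size $w$.

Let $xy\in\psi_1$, and let $z\ne x,y$ be within distance $m-1$ of $x$. For large $t$, the triangle $xyz$ is trivial, so $xz$ or $yz$ belongs to $\psi$. A ball of radius $m$ is at most nine times as large as a ball of radius $m-1$, so there are at least $(\Delta+1)/9-2$ choices of $z$. Each edge of $\psi$ is obtained at most $16$ times: choose which endpoint is $z$, and then a basic edge at the other endpoint. For large $m$, this gives $|\psi|\ge w\Delta/200$.

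At $p=400(\ln\Delta)/\Delta$, the probability that $\psi$ is closed is at most $e^{-pw\Delta/200}=\Delta^{-2w}$. Therefore
$$\mathbf P_A(t,p)\le4N_t\sum_{w\ge c\ln N_t}\Big[\frac{16e(\Delta+1)}{\Delta^2}\Big]^w.$$
For large $m$ the bracket is at most $\min(1/2,e^{-2/c})$, and then $\mathbf P_A(t,p)\le8/N_t\to0$. This bounds $p_E^1$, and hence $p_H^1$.

*Step 3: the uniqueness threshold.* Surface groups have the rapid decay property [22]: there are constants $C,s$ such that convolution by a function $u$ supported in the ball of radius $m$ has operator norm at most $C(1+m)^s\|u\|_2$ on $\ell^2$. Since $\Delta$ grows exponentially with $m$, the adjacency operator $A$ of $\mathcal H^{(m)}$ satisfies
$$\|A\|\le C(1+m)^s\sqrt\Delta\le\Delta^{2/3}$$
for large $m$.

If $p<\Delta^{-2/3}$ and $x,y$ are at distance $L$ in $\mathcal H^{(m)}$, counting paths gives
$$\tau_p(x,y)\le\sum_{j\ge L}p^j(A^j)_{xy}\le\sum_{j\ge L}(p\|A\|)^j,$$
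which tends to zero as $L\to\infty$. A unique infinite cluster would instead give $\tau_p(x,y)\ge\mathbb P_p(|\mathcal K_x|=\infty)^2>0$, by the Harris inequality for general increasing events. Hence $p_{\rm u}\ge\Delta^{-2/3}$. ∎

## References

1. M. Woolls and L. P. Pryadko, "Homology-changing percolation transitions on finite graphs," arXiv:2011.02603 (2020).
2. E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, "Topological quantum memory," J. Math. Phys. **43**, 4452 (2002).
3. T. M. Stace, S. D. Barrett, and A. C. Doherty, "Thresholds for topological codes in the presence of loss," Phys. Rev. Lett. **102**, 200501 (2009).
4. P. Duncan, M. Kahle, and B. Schweinhart, "Homological percolation on a torus: plaquettes and permutohedra," arXiv:2011.11903.
5. N. Delfosse and G. Zémor, "Upper bounds on the rate of low density stabilizer codes for the quantum erasure channel," arXiv:1205.7036; "A homological upper bound on critical probabilities for hyperbolic percolation," Ann. Inst. Henri Poincaré D **3**, 139 (2016).
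6. I. Dumer, A. A. Kovalev, and L. P. Pryadko, "Thresholds for correcting errors, erasures, and faulty syndrome measurements in degenerate quantum codes," Phys. Rev. Lett. **115**, 050502 (2015).
7. J.-P. Tillich and G. Zémor, "Optimal cycle codes constructed from Ramanujan graphs," SIAM J. Discrete Math. **10**, 447 (1997).
8. N. Alon and E. Bachmat, "Regular graphs whose subgraphs tend to be acyclic," Random Struct. Algorithms **29**, 324 (2006).
9. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).
10. T. Antunović and I. Veselić, "Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs," J. Stat. Phys. **130**, 983 (2008).
11. C. McDiarmid, "Clutter percolation and random graphs," Math. Programming Stud. **13**, 17 (1980).
12. I. Benjamini and O. Schramm, "Percolation beyond $\mathbb Z^d$, many questions and a few answers," Electron. Commun. Probab. **1**, 71 (1996).
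13. G. Grimmett, "Critical sponge dimensions in percolation theory," Adv. Appl. Probab. **13**, 314 (1981).
14. M. Aizenman, H. Kesten, and C. M. Newman, "Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation," Commun. Math. Phys. **111**, 505 (1987).
15. D. Gaboriau, "Invariant percolation and harmonic Dirichlet functions," Geom. Funct. Anal. **15**, 1004 (2005).
16. P. Buser and P. Sarnak, "On the period matrix of a Riemann surface of large genus," Invent. Math. **117**, 27 (1994).
17. M. Liu and B. Petri, "Random surfaces with large systoles," arXiv:2312.11428.
18. I. Pak and T. Smirnova-Nagnibeda, "On non-uniqueness of percolation on nonamenable Cayley graphs," C. R. Acad. Sci. Paris, Sér. I **330**, 495 (2000).
19. S. Katok, *Fuchsian Groups* (University of Chicago Press, 1992).
20. P. D. Seymour, "Nowhere-zero 6-flows," J. Combin. Theory Ser. B **30**, 130 (1981).
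21. N. Alon, S. Hoory, and N. Linial, "The Moore bound for irregular graphs," Graphs Combin. **18**, 53 (2002).
22. P. Jolissaint, "Rapidly decreasing functions in reduced $C^*$-algebras of groups," Trans. Amer. Math. Soc. **317**, 167 (1990).
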